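\documentclass[11pt]{amsart}
\usepackage[margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb}
\usepackage{booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathcal L}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\dd}{\,{\rm d}}

\title[Sturm sequences and powers of binomial coefficients]{%
Real-rootedness of $\sum_{k=0}^n\binom nk^\gamma z^k$ via Sturm sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kabluchko and Marynych recently described the zeros of
\[
 P_{n,\gamma}(z)=\sum_{k=0}^n\binom nk^\gamma z^k
\]
for all \(\gamma>0\). For \(\gamma\ge2\), the zeros are simple and
negative and interlace strictly from one degree to the next.
For \(1<\gamma<2\), the number of nonreal zeros goes to infinity
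with \(n\). For \(0<\gamma<1\), at most one zero is real.
We give a short, self-contained proof of the whole theorem.
The first case is reduced to two applications of the sign rule for
Sturm sequences, the second to an integral equation, and the third
to a minimum principle. No deformation argument, composition theorem,
multiplier sequence, or moment representation is needed.
\end{abstract}

\maketitle

\section{Main result and related work}\label{sec:intro}

\subsection{Main result}
Given a real exponent \(\gamma>0\), put
\[
 P_{n,\gamma}(x)=\sum_{k=0}^n\binom nk^\gamma x^k,
 \qquad n=0,1,2,\ldots.
\]
By \emph{real-rooted} we mean having no zeros outside \(\RR\).
Our aim is a simpler proof of the following theorem of Kabluchko
and Marynych~\cite[Theorem~1.1]{KM}.

\begin{theorem}[Kabluchko--Marynych]\label{th:main}
The zeros of \(P_{n,\gamma}\), \(n\ge1\), depend on \(\gamma\) as follows.
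\begin{enumerate}
\item For \(\gamma\ge2\), all \(n\) zeros are simple and negative.
If they are labeled \(x_{n,1}<\cdots<x_{n,n}\), then
\[
 x_{n+1,j}<x_{n,j}<x_{n+1,j+1},\qquad 1\le j\le n.
\]
\item For \(1<\gamma<2\) and any \(M\), the polynomial
\(P_{n,\gamma}\) has at least \(M\) nonreal zeros once \(n\) is
large enough.
\item For \(\gamma=1\), the polynomial equals \((1+x)^n\).
\item For \(0<\gamma<1\), there is no real zero if \(n\) is even.
If \(n\) is odd, the only real zero is a simple zero at \(-1\).
\end{enumerate}
Hence the exponents for which all \(P_{n,\gamma}\) are real-rooted
form the set \(\{1\}\cup[2,\infty)\).
\end{theorem}

The proof involves the \emph{Le Roy function} and its
\emph{Jensen polynomials},
\[
 \F_\gamma(z)=\sum_{k=0}^\infty\frac{z^k}{(k!)^\gamma},
 \qquad
 J_{n,s}(x)=\sum_{k=0}^n\binom nk\frac{x^k}{(k!)^s},
 \qquad s=\gamma-1.
\]
Part~(1) rests on two observations. First, for \(1\le s\le2\),
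the derivatives of \(J_{n,s}\) form a Sturm sequence. This comes from
the single identity~\eqref{eq:key}, and it makes \(J_{n,s}\)
real-rooted for all \(s\ge1\). Second, it follows that
\(P_{0,\gamma},P_{1,\gamma},\ldots\) form a Sturm sequence too.
Reality, simplicity, and strict interlacing of their zeros are then
obtained at once. Beyond calculus, the paper uses only the textbook
theorems of Hurwitz, Hadamard, and Vitali, which are stated where they
are first needed.

\subsection{Background and related work}
Real-rootedness for \(\gamma\ge2\) was conjectured by Jalowy,
Kabluchko, and Marynych~\cite[Remark~4.8]{JKM}. The only earlier proof
of Theorem~\ref{th:main} that we know is the one in~\cite{KM}.
The two proofs compare as follows.

\begin{center}
\small
\begin{tabular}{@{}p{0.18\linewidth}p{0.45\linewidth}p{0.30\linewidth}@{}}
\toprule
Step & In \cite{KM} & Here\\
\midrule
\(J_{n,s}\), \(1\le s\le2\)
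& Exclusion of double zeros, then deformation in \(s\)
  from the Laguerre polynomials
& Sturm sequence of derivatives\\
\addlinespace
\(J_{n,s}\), \(s>2\)
& Schur--Szeg\H o theorem
& Rolle's theorem\\
\addlinespace
Part (1)
& Schur--Szeg\H o theorem, preservation of simple zeros,
  P\'olya--Schur theorem, Hermite--Kakeya--Obreschkoff theorem
& Sturm sequence \((P_{n,\gamma})_{n\ge0}\), by Hadamard's theorem\\
\addlinespace
Part (2)
& Hadamard's theorem and the asymptotics of \(\F_\gamma(-x)\)
  quoted from~\cite{BS}
& Hadamard's and Vitali's theorems, an integral equation\\
\addlinespace
Part (4)
& Berg's theorem on moment sequences~\cite{Berg}
& Evaluation at a minimum\\
\bottomrule
\end{tabular}
\end{center}

Several ideas are taken from~\cite{KM}. The main one is to treat
\(J_{n,s}\) first for \(1\le s\le2\), by means of quadratic integrals
involving fractional powers of \(x\,d/dx\). Our
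Lemma~\ref{lem:positive} is proved by the dilation argument of
\cite[Lemma~2.1]{KM}. It concerns powers at most one, for which no
boundary condition at the moving endpoint and no compensating term are
required. The deduction of part~(2) from the nonreal zeros of
\(\F_\gamma\) also follows~\cite{KM}, and our proof of part~(4) is a
two-sided variant of the first-zero argument applied to \(\F_\gamma\)
in \cite[Proposition~6.6]{KM}. No result of~\cite{KM} is assumed.
Its further theorems, such as those on limiting zero distributions,
are not treated here.

The other ingredients have classical sources. Testing real-rootedness
by the signs of consecutive derivatives goes back to de Gua and Fourier.
Lemma~\ref{lem:positive} amounts to the positive semidefiniteness of
the matrices \(\bigl((j^\alpha+k^\alpha)/(j+k)\bigr)_{j,k\ge1}\),
due to Kwong~\cite{Kwong}; see also~\cite{BJ}. The passage from \(s\)
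to \(s+1\) is the Hermite--Poulain argument. Sign conditions and
Tur\'an inequalities were drawn from real-rooted generating functions
by Schur~\cite{Schur} and Szeg\H o~\cite{Szego}.
The generating function~\eqref{eq:generating} is noted in~\cite{KM},
though not used in the proofs there. It is of Brenke type, and
Dur\'an~\cite{Duran} has general results on reality, simplicity, and
interlacing of zeros for such families. Finally, the decay estimate in
Section~\ref{subsec:middle} is an easy case of the Valiron--Titchmarsh
theory of entire functions with negative zeros~\cite[Chapter~4]{Boas}.

\section{A sign rule and a positive quadratic form}\label{sec:tools}

We begin with the familiar property of Sturm sequences.

\begin{lemma}[Sign rule]\label{lem:sturm}
Let \(p_0,\ldots,p_N\) be polynomials with positive coefficients and
\(\deg p_k=k\). Assume that, for \(1\le k<N\) and \(r<0\),
\begin{equation}\label{eq:sturm}
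 p_k(r)=0\ne p_{k-1}(r)
 \quad\Longrightarrow\quad p_{k-1}(r)\,p_{k+1}(r)<0.
\end{equation}
Then, for \(1\le k\le N\), the polynomial \(p_k\) has \(k\) simple
negative zeros, and a zero of \(p_{k-1}\) lies strictly between any
two consecutive ones.
\end{lemma}

\begin{proof}
The case \(k=1\) is clear. Assume the claim for some \(k<N\), and let
\(0>r_1>\cdots>r_k\) be the zeros of \(p_k\). By its degree,
\(p_{k-1}\) has one simple zero in each gap and no other zeros, so its
sign at \(r_j\) is \((-1)^{j-1}\). By~\eqref{eq:sturm}, the sign of
\(p_{k+1}\) at \(r_j\) is \((-1)^j\). Also, \(p_{k+1}\) is positive at
\(0\) and has sign \((-1)^{k+1}\) near \(-\infty\). It therefore
vanishes in each of the \(k+1\) open intervals into which
\(r_1,\ldots,r_k\) divide \((-\infty,0)\).
\end{proof}

Write \(D=x\,d/dx\). For \(\alpha>0\), let \(D^\alpha\) be the linear
operator on polynomials with \(D^\alpha x^k=k^\alpha x^k\), and let
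\(D^0\) be the identity. For \(0<\alpha<1\) and \(a\ge0\), the function
\[
 \nu_{\alpha,a}(h)
 =-\frac{d}{dh}\,\frac{e^{-ah}h^{-\alpha}}{\Gamma(1-\alpha)},
 \qquad h>0,
\]
is positive. Integration by parts and Euler's gamma integral give
\begin{equation}\label{eq:euler}
 \int_0^\infty(1-e^{-kh})\,\nu_{\alpha,a}(h)\dd h
 =k(k+a)^{\alpha-1},\qquad k\ge1.
\end{equation}
For \(r<0\), we equip the real polynomials vanishing at \(0\) with
the inner product
\[
 \langle f,g\rangle_r=\int_r^0f(x)g(x)\,\frac{{\rm d}x}{|x|}.
\]

\begin{lemma}[Positivity]\label{lem:positive}
If \(f\) is a real polynomial with \(f(0)=0\), then
\(\langle f,D^\alpha f\rangle_r\ge0\) for all \(r<0\) and
\(0\le\alpha\le1\).
\end{lemma}

\begin{proof}
By continuity in \(\alpha\), we may take \(0<\alpha<1\).
Put \(f_h(x)=f(e^{-h}x)\) for \(h>0\). Then
\(\|f_h\|_r=\|f\|_{e^{-h}r}\le\|f\|_r\), so
\(\langle f,f-f_h\rangle_r\ge0\) by the Cauchy--Schwarz inequality.
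Using~\eqref{eq:euler} for each of the finitely many monomials of \(f\),
we get
\[
 \langle f,D^\alpha f\rangle_r
 =\int_0^\infty\langle f,f-f_h\rangle_r\,\nu_{\alpha,0}(h)\dd h\ge0.
 \qedhere
\]
\end{proof}

\section{Derivatives of the Jensen polynomials}\label{sec:jensen}

\begin{proposition}\label{prop:jensen}
The polynomial \(J_{n,s}\) is real-rooted for all \(n\ge1\) and
\(s\ge1\).
\end{proposition}

\begin{proof}
Write \(J=J_{n,s}=\sum_kc_kx^k\).

\medskip
\noindent\emph{Case 1: \(1\le s\le2\).}
We verify~\eqref{eq:sturm} for the sequence \(J^{(n)},\ldots,J',J\).
Let \(1\le m<n\), and suppose that \(J^{(m)}(r)=0\) with \(r<0\).
Set \(w_j=x^jJ^{(j)}\), so that \((D-j)w_j=w_{j+1}\), and abbreviate
\[
 w=w_m,\qquad u=Dw,\qquad v=D^sw.
\]
The coefficients satisfy \(k^{s+1}c_k=(n-k+1)c_{k-1}\) for all
\(k\ge1\). Multiply this by \(x^k\prod_{i=1}^{m-1}(k-i)\) and sum
over \(k\). The result is
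\begin{equation}\label{eq:v}
 v=x(n-D)w_{m-1}=x\bigl((n-m+1)w_{m-1}-w\bigr).
\end{equation}
Since \(u=w_{m+1}+mw\) and \(w(r)=0\), it follows that
\begin{equation}\label{eq:uv}
 u(r)v(r)=(n-m+1)\,r^{2m+1}J^{(m-1)}(r)\,J^{(m+1)}(r).
\end{equation}
As \(r^{2m+1}<0\), we must show that \(u(r)v(r)>0\).

Apply \(D-m\) to the first equality in~\eqref{eq:v}. Because
\((D-m)(xg)=x(D-m+1)g\), this gives \(Dv=mv+x(nw-u)\).
Hence, by the product rule,
\[
 D\Bigl(uv-\frac n2\,xw^2\Bigr)
 =v\,Du+m\,uv-x\Bigl(u^2+\frac n2\,w^2\Bigr).
\]
We integrate over \((r,0)\) against \({\rm d}x/|x|\), using
\(\int_r^0Dg\dd x/|x|=g(r)-g(0)\). Since \(Du=D^{2-s}v\) and
\(v=D^{s-1}u\), we obtain
\begin{equation}\label{eq:key}
 u(r)v(r)
 =\langle v,D^{2-s}v\rangle_r+m\,\langle u,D^{s-1}u\rangle_r
 +\int_r^0\Bigl(u^2+\frac n2\,w^2\Bigr)\dd x.
\end{equation}
Both \(2-s\) and \(s-1\) lie in \([0,1]\), and \(u(0)=v(0)=0\).
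So the first two terms are nonnegative by Lemma~\ref{lem:positive},
while the third is positive. By~\eqref{eq:uv} and
Lemma~\ref{lem:sturm}, \(J\) is real-rooted.

\medskip
\noindent\emph{Case 2: \(s>2\).}
It suffices to show that real-rootedness passes from any \(s\)
to \(s+1\). If \(J_{n,s}(x)=\prod_{j=1}^n(1+\lambda_jx)\) with
\(\lambda_j>0\), then
\[
 \prod_{j=1}^n\Bigl(\frac d{dx}+\lambda_j\Bigr)x^n
 =\sum_{k=0}^nc_k\Bigl(\frac d{dx}\Bigr)^{n-k}x^n
 =n!\,J_{n,s+1}(x).
\]
Each factor on the left preserves real-rootedness. Indeed, if a real
polynomial \(p\) of degree \(n\) is real-rooted and \(\lambda>0\), then
\(p'+\lambda p=e^{-\lambda x}(e^{\lambda x}p)'\) has degree \(n\).
By Rolle's theorem, at least \(n-1\) of its zeros, counted with
multiplicity, are real, and then so is the last one.
\end{proof}

\section{The Le Roy function and strict interlacing}\label{sec:interlacing}

\subsection{Approximation and growth}
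We recall two theorems on entire functions; see~\cite{Titchmarsh}.
\emph{Hurwitz's theorem} says that if \(f_n\to f\not\equiv0\) locally
uniformly, then each neighborhood of a zero of \(f\) contains a zero
of \(f_n\) for all large \(n\). \emph{Hadamard's theorem} says that if
\(f\) has order less than one and \(f(0)\ne0\), then
\begin{equation}\label{eq:hadamard}
 f(z)=f(0)\prod_j\Bigl(1-\frac z{\zeta_j}\Bigr),
 \qquad\sum_j\frac1{|\zeta_j|}<\infty,
\end{equation}
where the \(\zeta_j\) are the zeros of \(f\). In particular, such an
\(f\) has infinitely many zeros unless it is a polynomial.

Let \(\gamma>1\). The coefficients of \(z^k\) in
\(J_{n,\gamma-1}(z/n)\) and \(P_{n,\gamma}(z/n^\gamma)\) are
\(\pi_{n,k}/(k!)^\gamma\) and \(\pi_{n,k}^\gamma/(k!)^\gamma\), where
\(\pi_{n,k}=\prod_{j=0}^{k-1}(1-j/n)\) lies in \([0,1]\) and tends to
\(1\) as \(n\to\infty\). By dominated convergence,
\begin{equation}\label{eq:limits}
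 J_{n,\gamma-1}(z/n)\longrightarrow\F_\gamma(z),
 \qquad
 P_{n,\gamma}(z/n^\gamma)\longrightarrow\F_\gamma(z)
\end{equation}
locally uniformly in \(\CC\). Next, for \(t>0\), the sum
\(\F_\gamma(t^\gamma)=\sum_k(t^k/k!)^\gamma\) is at most
\((\sum_kt^k/k!)^\gamma=e^{\gamma t}\) and at least its term with
\(k=\lfloor t\rfloor\). Stirling's formula thus yields
\begin{equation}\label{eq:growth}
 \log\F_\gamma(x)\sim\gamma x^{1/\gamma},\qquad x\to+\infty.
\end{equation}
Since \(|\F_\gamma(z)|\le\F_\gamma(|z|)\), the function \(\F_\gamma\)
has order \(1/\gamma<1\), and so it has infinitely many zeros.

\subsection{The second Sturm sequence}

\begin{proof}[Proof of Theorem~\ref{th:main}(1)]
Let \(\gamma\ge2\) and write \(P_k=P_{k,\gamma}\).
By Lemma~\ref{lem:sturm}, it is enough to verify~\eqref{eq:sturm}
for \(P_0,P_1,\ldots\). Suppose that \(P_k(r)=0\ne P_{k-1}(r)\) with
\(k\ge1\) and \(r<0\). Consider
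\begin{equation}\label{eq:generating}
 \Phi(t)=\F_\gamma(t)\F_\gamma(rt)
 =\sum_{j=0}^\infty P_j(r)\frac{t^j}{(j!)^\gamma},
 \qquad f=\Phi^{(k-1)}.
\end{equation}
The numbers \(f(0),f'(0),f''(0)\) are positive multiples of
\(P_{k-1}(r),P_k(r),P_{k+1}(r)\), respectively.

By Proposition~\ref{prop:jensen} and~\eqref{eq:limits}, \(\Phi\) is a
locally uniform limit of real-rooted real polynomials. By Rolle's
theorem, so is \(f\), and by Hurwitz's theorem the zeros \(\zeta_j\)
of \(f\) are real. Moreover, \(f\) has order less than one, and it is
not a polynomial, because \(\Phi\not\equiv0\) has infinitely many zeros.
Hence~\eqref{eq:hadamard} holds with a nonempty product. Since
\(f'(0)=0\), logarithmic differentiation gives
\[
 \frac{f''(0)}{f(0)}=\Bigl(\frac{f'}f\Bigr)'(0)
 =-\sum_j\frac1{\zeta_j^2}<0.
\]
Thus \(P_{k-1}(r)P_{k+1}(r)<0\), as required.
\end{proof}

\section{Zeros for exponents below two}\label{sec:below}

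\subsection{Nonreal zeros for \texorpdfstring{$1<\gamma<2$}{1<gamma<2}}
\label{subsec:middle}
If all but finitely many zeros of \(\F_\gamma\) were real, the function
would decay rapidly along the negative axis. An integral equation rules
this out.

\begin{proposition}\label{prop:nonreal}
For \(1<\gamma<2\), infinitely many zeros of \(\F_\gamma\) are nonreal.
\end{proposition}

\begin{proof}
Assume the contrary. By~\eqref{eq:hadamard}, \(\F_\gamma=qg\), where
\(q\) is a polynomial and \(g(z)=\prod_j(1+z/\rho_j)\) with
\(\rho_j>0\). On \(\Omega=\CC\setminus(-\infty,0]\), take the branch of
\(\log g\) that is real on the positive axis, and put
\[
 G_x(z)=\exp\bigl(x^{-1/\gamma}\log g(xz)\bigr),\qquad x\ge1.
\]
By~\eqref{eq:growth}, \(G_x(z)\to\exp(\gamma z^{1/\gamma})\) as
\(x\to\infty\) for each \(z>0\). The family is locally bounded,
since \(|G_x(z)|\le G_x(R)\) for \(|z|\le R\).
\emph{Vitali's theorem}~\cite{Titchmarsh} says that a locally bounded
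sequence of holomorphic functions on a domain converges locally
uniformly if it converges on a set with a limit point in the domain.
The above limit therefore holds on all of \(\Omega\). For a fixed
\(\theta\in(\pi\gamma/2,\pi)\), this gives
\[
 x^{-1/\gamma}\log|g(xe^{i\theta})|
 \longrightarrow\gamma\cos(\theta/\gamma)<0.
\]
Comparing factor by factor, we have \(|g(-x)|\le|g(xe^{i\theta})|\).
Hence, for some \(c>0\),
\begin{equation}\label{eq:decay}
 y(x):=\F_\gamma(-x)=O\bigl(e^{-cx^{1/\gamma}}\bigr),
 \qquad x\to+\infty.
\end{equation}

Now let \(s=\gamma-1\in(0,1)\). The substitution \(t=xe^{-h}\) shows that
\(\int_0^xt^k(\log\frac xt)^s\dd t=\Gamma(\gamma)x^{k+1}/(k+1)^\gamma\).
Integrating the series of \(y\) term by term, we find
\[
 \Gamma(\gamma)\bigl(1-y(x)\bigr)
 =\int_0^x\Bigl(\log\frac xt\Bigr)^sy(t)\dd t.
\]
With \(A=\int_0^\infty y(t)\dd t\) and \(\xi_+=\max(\xi,0)\), this
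becomes, for \(x>1\),
\[
 \Gamma(\gamma)\bigl(1-y(x)\bigr)-A(\log x)^s
 =\int_0^\infty\bigl[(\log x-\log t)_+^s-(\log x)^s\bigr]y(t)\dd t.
\]
Because \(0<s<1\), the square bracket is at most \(|\log t|^s\) in
modulus and tends to \(0\) as \(x\to\infty\).
By~\eqref{eq:decay} and dominated convergence, the right-hand side
tends to \(0\). Thus \(A(\log x)^s\to\Gamma(\gamma)\). This is
impossible, since \(A(\log x)^s\) is either identically zero or
unbounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(2)]
By Proposition~\ref{prop:nonreal}, there are \(M\) disjoint open disks
in \(\CC\setminus\RR\) centered at zeros of \(\F_\gamma\).
By~\eqref{eq:limits} and Hurwitz's theorem, each of them contains a
zero of \(P_{n,\gamma}(z/n^\gamma)\) for all large \(n\).
\end{proof}

\subsection{A minimum principle for
\texorpdfstring{$0<\gamma<1$}{0<gamma<1}}

\begin{proposition}\label{prop:minimum}
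Let \(0<\gamma<1\). On the whole real line, \(P_{n,\gamma}>0\) if \(n\)
is even, and \(P_{n,\gamma}'>0\) if \(n\) is odd.
\end{proposition}

\begin{proof}
Choose \(a\in\{0,1\}\) so that \(N=n-a\) is even, and let
\(f=P_{n,\gamma}^{(a)}=\sum_{k=0}^Nb_kx^k\). For both values of \(a\),
the relation \(j\binom nj=(n-j+1)\binom n{j-1}\) with \(j=k+a\) gives
\[
 k(k+a)^{\gamma-1}b_k=(N-k+1)^\gamma b_{k-1},\qquad1\le k\le N.
\]
Multiply by \(x^k\), sum over \(k\), and use~\eqref{eq:euler} on each
side. We obtain
\begin{equation}\label{eq:balance}
 \int_0^\infty\bigl(f(x)-f(e^{-h}x)\bigr)\nu_{\gamma,a}(h)\dd h
 =x\int_0^\infty\bigl(f(x)-e^{-Nh}f(e^hx)\bigr)\nu_{\gamma,0}(h)\dd h.
\end{equation}
Since \(f\) has even degree and positive coefficients, it attains its
minimum over \(\RR\) at some point \(r\). Suppose that \(f(r)\le0\).
Then \(r<0\). At \(x=r\), the integrand on the left
of~\eqref{eq:balance} is nonpositive, and it is negative for large \(h\)
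because \(f(0)>0\). So the left-hand side is negative. On the other hand,
\[
 e^{-Nh}f(e^hr)\ge e^{-Nh}f(r)\ge f(r),
\]
so the right-hand side is nonnegative. This contradiction shows that
\(f(r)>0\).
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{th:main}]
For odd \(n\), the terms with indices \(k\) and \(n-k\) cancel in
\(P_{n,\gamma}(-1)\). Together with Proposition~\ref{prop:minimum},
this proves part~(4). Part~(3) is the binomial theorem, and the final
assertion follows from parts~(1)--(4).
\end{proof}

\end{document}
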